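# The Martin boundary of a Cartan–Hadamard surface under the optimal curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neel proved that the Dirichlet problem at infinity is solvable on a Cartan–Hadamard surface with $K\le-(1+\varepsilon)/(r^2\log r)$ outside a compact set. He posed the problem of identifying the Martin boundary with the circle at infinity. Previous identifications under radial curvature bounds require a stronger upper bound together with a lower bound. We prove the identification under every radial upper bound that forces transience, with no lower bound, and with a boundary estimate of optimal order. We show by example that the identification does not follow from solvability of the Dirichlet problem. We also find the exact radial upper bounds that guarantee solvability at infinity for the minimal graph equation and for the $p$-Laplacian, $p\ge2$.

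## 1. Introduction

Let $M$ be a Cartan–Hadamard surface, that is, a smooth, complete, simply connected surface with curvature $K\le0$. In polar coordinates about $o\in M$ the metric is
$$dr^2+J(r,\theta)^2d\theta^2,\qquad J_{rr}=-KJ,\quad J\ge r,\quad J_r\ge1 .$$
The cone compactification $\widehat M=M\cup S_\infty$ adds the circle $\{r=\infty\}$. The *Dirichlet problem at infinity* (DPI) for an equation is *solvable* if every $\varphi\in C(S_\infty)$ has a unique continuous extension to $\widehat M$ that solves the equation in $M$. The default equation is Laplace's.

A *model* is a Cartan–Hadamard surface with $J=f(r)$. Its curvature is $-f''/f$, and it is transient exactly when $\int^\infty dr/f<\infty$ [Mi].

If $M$ is transient, there is a conformal diffeomorphism $F$ from $M$ onto the unit disc $\mathbb D$ with $F(o)=0$. Green's function is conformally invariant, so the Martin compactification of $M$ is $\overline{\mathbb D}$. We say that *the Martin boundary is $S_\infty$* if $F$ extends to a homeomorphism $\widehat M\to\overline{\mathbb D}$. This implies that the DPI is solvable.

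### Previous results

**The Dirichlet problem.** Hsu and Kendall [HK] solved the DPI when $K\le-c/r^2$ for large $r$. Neel [N1] solved it when
$$K\le-\frac{1+\varepsilon}{r^2\log r}\quad\text{for large }r. \tag{1}$$
Later [N2, Theorems 1 and 2] he solved it whenever
$$\iint_{r>1}\frac{dr\,d\theta}{J}<\infty, \tag{2}$$
and hence whenever $K\le-f''/f$ for a transient model $f$.

**The Martin boundary.** The identification problem is posed in the last section of [N1]. Anderson and Schoen [AS] had proved the identification for pinched negative curvature in all dimensions, and Ji [Ji] relaxed the pinching. For surfaces, the best result under radial bounds that I know is [N2, Theorem 4]. It assumes one of the following:

- $K$ is bounded below, and $K\le-(2+\varepsilon)/r^2$ for large $r$;
- $K\le-1$, and $K\ge-Ce^{\lambda r}$ for large $r$, where $0<\lambda<2$.

These cases do not cover (1), or even the single hypothesis $K\le-1$.

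**Nonlinear equations.** On surfaces with no lower curvature bound, the DPI for minimal graphs is known to be solvable when $K\le-c<0$ [GR], when $K\le-\phi(\phi-1)/r^2$ for large $r$ with $\phi>4$ [CHH1], and on transient models [RT, CHH2]. See the survey [He]. For the $p$-Laplacian, Vähäkangas [V] treats $K\le-\phi(\phi-1)/r^2$ with $\phi>1$ and $p<1+\phi$.

### New results

For a closed arc $A$ of directions, possibly the whole circle, put
$$f_A(r)=\exp\int_1^r\min_{\theta\in A}\frac{J_r}{J}(s,\theta)\,ds .$$
For $p\ge2$ we use the following condition.

> $(T_p)$ Every direction lies in the interior of a closed arc $A$ with $\int_1^\infty f_A^{-1/(p-1)}dr<\infty$.

Condition $(T_2)$ is a sector-by-sector form of the classical Khas'minskii–Ichihara test for transience. By Lemma 1 below, it holds under (1), and it holds whenever $K\le -f''/f$ for a transient model.

**Theorem A.** *If $M$ satisfies $(T_2)$, then $M$ is transient and its Martin boundary is $S_\infty$. If $K\le-f''/f$ on $M$ for a transient model $f$, then moreover*
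$$|F(r,\theta)-F(\infty,\theta)|\le 7\int_r^\infty\frac{ds}{f(s)}\qquad\text{for all } r>0 \text{ and all }\theta. \tag{3}$$

On the model itself the left side equals $1-\exp(-\int_r^\infty ds/f)$, so (3) is sharp up to the constant.

By the classical theory in the disc, Theorem A describes all positive harmonic functions on $M$. They are
$$u(x)=\int_{S_\infty}\frac{1-|F(x)|^2}{|F(\xi)-F(x)|^2}\,d\mu(\xi),$$
with $\mu$ a uniquely determined finite positive measure. It also follows that the limiting direction $\theta_\infty$ of Brownian motion has no atoms, and that every bounded harmonic function is $\mathbb E^x[\varphi(\theta_\infty)]$ for a bounded Borel function $\varphi$.

These conclusions are strictly stronger than solvability of the DPI, and $(T_2)$ cannot be replaced by (2).

**Theorem B.** *There is a Cartan–Hadamard surface with $K<0$ and $\int_1^\infty dr/\min_\theta J<\infty$ on which the DPI is solvable, but the Martin boundary is not $S_\infty$ and $\theta_\infty$ has an atom. The requirement in $(T_2)$ holds at all but two directions.*

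**Theorem C.** *If $M$ satisfies $(T_2)$, the DPI is solvable for the minimal graph equation $\operatorname{div}\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)=0$. If $p\ge2$ and $M$ satisfies $(T_p)$, it is solvable for $\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0$.*

Among radial upper curvature bounds, Theorems A and C cannot be improved.

**Corollary D.** *Let $f$ be a model, and let $\mathcal C_f$ be the class of Cartan–Hadamard surfaces with $K\le-f''/f$ about some point. The following are equivalent:*

1. *$\int^\infty dr/f<\infty$.*
2. *Every surface in $\mathcal C_f$ is transient with Martin boundary $S_\infty$.*
3. *The DPI for minimal graphs is solvable on every surface in $\mathcal C_f$.*

*For $p\ge2$, the DPI for the $p$-Laplacian is solvable on every surface in $\mathcal C_f$ if and only if $\int^\infty f^{-1/(p-1)}dr<\infty$.*

The obstacle in Theorem A is that a geodesic ray, viewed in $\mathbb D$, might oscillate along a boundary arc. We exclude this by observing that a radial superharmonic function satisfies a Neumann condition along every ray. Lemma 3 turns this observation into a diameter bound that does not depend on the shape of the ray.

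## 2. Preliminaries

For $\theta\in A$, the ratio $J/f_A$ is nondecreasing in $r$, and it is at least $1$ at $r=1$. Covering the circle by finitely many arcs, we see that $(T_p)$ implies
$$\iint_{r>1}J^{-1/(p-1)}\,dr\,d\theta<\infty. \tag{4}$$
In particular, $(T_2)$ implies (2).

**Lemma 1.** *Let $p\ge2$. Let $f$ be positive, convex and $C^2$ on $[R,\infty)$, with $\int^\infty f^{-1/(p-1)}dr<\infty$. If $K\le-f''/f$ for $r\ge R$, then $(T_p)$ holds.*

*Proof.* The function $f$ is convex and unbounded. Increasing $R$, we may assume that $R\ge1$, $f\ge1$ and $f'>0$. Then $\int^\infty dr/f<\infty$.

Let $h$ solve $h''=(f''/f)h$ with $h(R)=1$ and $h'(R)=0$. Then $h\ge1$. The Wronskian $J_rh-Jh'$ is positive at $R$, and its derivative is $(-K-f''/f)Jh\ge0$. Hence $J_r/J\ge h'/h$, and $f_A\ge h$ on $[R,\infty)$ for every $A$.

Also $(h/f)'=-f'(R)/f^2$, so $h/f$ decreases to a limit $\ell\ge0$. If $\ell=0$, then
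$$h(r)=f'(R)f(r)\int_r^\infty f^{-2}ds\le f'(R)\int_r^\infty f^{-1}ds\to0,$$
contradicting $h\ge1$. Thus $f_A\ge\ell f$ with $\ell>0$. ∎

Under (1), apply the lemma with $p=2$ and $f=r(\log r)^a$, where $1<a<1+\varepsilon$. This is allowed because
$$\frac{f''}{f}=\frac{a}{r^2\log r}\Big(1+\frac{a-1}{\log r}\Big).$$

The next proposition is due to Neel [N2, Theorems 1 and 3]. We include a short proof by the classical length–area method.

**Proposition 2.** *Assume (2). Then $M$ is transient, $F^{-1}$ extends to a continuous surjection $P:\overline{\mathbb D}\to\widehat M$, and the DPI is solvable.*

*Proof.* The integral in (2) equals $\int_{r>1}|\nabla\theta|^2\,d\mathrm{area}$, which is conformally invariant. If $M$ were conformally the plane, $\theta$ would vary by at least $2\pi$ on every large circle $|z|=s$. By Cauchy–Schwarz, its Dirichlet integral would be at least $\int^\infty2\pi\,ds/s=\infty$. So $M$ is conformally the disc, and we identify the two by $F$.

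Fix $z_0\in\partial\mathbb D$. Let $V(s)$ be the variation of $\theta$ on the crosscut $C_s=\mathbb D\cap\{|z-z_0|=s\}$. By Cauchy–Schwarz, $\int_0^{s_0}V(s)^2\,ds/s<\infty$ for small $s_0$. Hence $V(s_n)\to0$ for some sequence $s_n\to0$.

Let $A_n$ be a closed arc of length $V(s_n)$ containing $\theta(C_{s_n})$. The set $\{o\}\cup\{\theta\notin A_n\}$ is connected and misses $C_{s_n}$, so it lies on the same side of $C_{s_n}$ as $o$. Thus $\theta\in A_n$ throughout $\mathbb D\cap\{|z-z_0|<s_n\}$. Therefore $\theta$ has a limit at $z_0$. Since $r\to\infty$ at $z_0$, the continuous extension $P$ exists. Its image is compact and dense, so it is onto.

Given $\varphi\in C(S_\infty)$, the Poisson extension of $\varphi\circ P|_{\partial\mathbb D}$ is continuous on $\overline{\mathbb D}$ and constant on the fibres of $P$. Since $P$ is a quotient map, this extension descends to a continuous function on $\widehat M$. Uniqueness follows from the maximum principle. ∎

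By conformal invariance of Brownian motion, the law of $\theta_\infty$ for Brownian motion started at $o$ is the image under $P$ of normalized arc length.

## 3. A diameter bound

We write $\zeta=x+iy$. In this section all quantities are Euclidean.

**Lemma 3.** *Let $\delta>0$. Let $\sigma$ be a compact smooth embedded arc in $\{0<y\le\delta\}$, and let $I$ be its projection to the $x$-axis. Let $w$ be $C^2$ in a neighbourhood of $I\times(0,3\delta]$. Suppose that*

- *$\Delta w\le0$ and $w\ge y$ on $I\times(0,3\delta]$;*
- *$w\le\delta$ on $\sigma$, and the normal derivative of $w$ vanishes along $\sigma$.*

*Then $\operatorname{diam}\sigma\le7\delta$.*

*Proof.* Replacing $w$ by $w(\delta\,\cdot)/\delta$ and translating, assume that $\delta=1$ and $I=[-L_0,L_0]$. We may assume $L_0>0$.

Take $L\in(0,L_0)$ such that $\pm L$ are regular values of $x|_\sigma$. By Sard's theorem, almost every $L$ qualifies. Some subarc $\sigma'$ of $\sigma$ is then a crosscut of the rectangle $(-L,L)\times(0,3)$ that joins its two vertical sides and meets them transversally. Let $\Omega$ be the component of the rectangle minus $\sigma'$ that contains $(-L,L)\times(1,3)$. It is a piecewise smooth domain with compact closure in $\{y>0\}$.

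Put
$$v(x)=3\Big(1-\frac{|x|}{L}\Big),\qquad \eta=(v-w)_+ .$$
Since $w\ge y$, the Lipschitz function $\eta$ vanishes on the top and on the vertical sides of $\Omega$. The rest of $\partial\Omega$ is $\sigma'$, where the normal derivative of $w$ vanishes. Green's formula therefore gives
$$\int_\Omega\nabla w\cdot\nabla\eta=-\int_\Omega\eta\,\Delta w\ge0 .$$
On $E=\Omega\cap\{\eta>0\}$ we have $w=v-\eta$, so
$$\nabla w\cdot\nabla\eta=v'\eta_x-\eta_x^2-\eta_y^2\le\tfrac14(v')^2-\eta_y^2 .$$
Off $E$, we have $\nabla\eta=0$ almost everywhere. The set $E$ lies in the triangle $\{0<y<v(x)\}$, whose area is $3L$. Hence
$$\int_\Omega\eta_y^2\le\frac14\cdot\frac{9}{L^2}\cdot3L=\frac{27}{4L}. \tag{5}$$

Now fix $x$ with $1<v(x)<3$. The point $(x,v(x))$ lies in $\Omega$, and $\eta$ vanishes there. Move straight down from this point until $\sigma'$ is first met. This segment lies in $\Omega$ apart from its lower endpoint, and its length is at most $v(x)$. At the lower endpoint, $\eta\ge v(x)-1$. Applying Cauchy–Schwarz on each such segment and integrating in $x$ gives
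$$\int_\Omega\eta_y^2\ge\int_{\{v>1\}}\frac{(v-1)^2}{v}\,dx=\frac{2L}{3}\int_1^3\frac{(t-1)^2}{t}\,dt=\frac{2L}{3}\log3. \tag{6}$$

By (5) and (6), $(2L)^2\le81/(2\log3)<41$. Letting $L\to L_0$, we obtain $(\operatorname{diam}\sigma)^2\le41+1<49$. ∎

## 4. Proof of Theorem A

Proposition 2 applies. Define $\Pi(\zeta)=P(e^{i\zeta})$ on $\{y\ge0\}$. This map is continuous and $2\pi$-periodic. On $\{y>0\}$ it is a conformal covering of $M\setminus\{o\}$, and $y=-\log|F\circ\Pi|$. We regard functions on $M$ as functions of $\zeta$ by composing with $\Pi$. This preserves superharmonicity.

We use two observations. First, conformal maps preserve orthogonality, so a function of $r$ alone has zero normal derivative along any lift of a radial segment. Second, $\zeta\mapsto e^{i\zeta}$ is $1$-Lipschitz on $\{y\ge0\}$.

### The homeomorphism

Fix a direction $\theta_0$ and an arc $A$ for it as in $(T_2)$. Choose a closed arc $A'\subset\operatorname{int}A$ with $\theta_0$ in its interior. Put
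$$w(r)=\int_r^\infty\frac{ds}{f_A(s)} .$$
This function is positive and $C^2$, and it tends to $0$ as $r\to\infty$. For $\theta\in A$,
$$\Delta_M w=-\frac1{f_A}\Big(\frac{J_r}{J}-\frac{f_A'}{f_A}\Big)\le0. \tag{7}$$

For $1<T\le\infty$, define
$$U=\Pi^{-1}\{1<r\le\infty,\ \theta\in\operatorname{int}A\},\qquad Z_T=\Pi^{-1}\{T\le r\le\infty,\ \theta\in A'\}.$$
The set $U$ is relatively open in $\{y\ge0\}$. The sets $Z_T$ are compact modulo $2\pi$, and they decrease to $Z_\infty\subset\mathbb R\cap U$. So we can choose $a>0$ with
$$\{\operatorname{dist}(x,Z_\infty)\le2a,\ 0\le y\le2a\}\subset U .$$
Put $X=\{x\in\mathbb R:\operatorname{dist}(x,Z_\infty)\le a\}$.

We bound $w$ below using Hopf's barrier. For $x\in X$, the function $w$ is positive and superharmonic in the open disc with centre $x+ia$ and radius $a$. By compactness and periodicity, there is $m>0$, independent of $x\in X$, such that $w\ge m$ on the concentric closed disc of radius $a/2$. The minimum principle in the annulus between the two circles gives
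$$w(x+iy)\ge\frac{m}{\log2}\log\frac{a}{a-y}\ge\frac ma\,y\qquad(x\in X,\ 0<y\le a/2).$$
Multiply $w$ by $a/m$, so that $w\ge y$ on $X\times(0,a/2]$.

For all large $T$ we have $w(T)\le a/6$ and, by compactness, $Z_T\subset X\times[0,a/2]$. Take such a $T$, any finite $T'>T$, and any $\theta\in A'$. Let $\sigma$ be a lift of the radial segment $[T,T']\times\{\theta\}$. Its projection to the $x$-axis lies in $X$, and $y\le w\le w(T)$ on $\sigma$. All hypotheses of Lemma 3 hold with $\delta=w(T)$. Therefore
$$|F(T,\theta)-F(T',\theta)|\le7\,w(T).$$

Thus $F(r,\cdot)$ converges uniformly on $A'$ as $r\to\infty$. Since $\theta_0$ was arbitrary, $F$ extends to a continuous map $\widehat M\to\overline{\mathbb D}$. The continuous maps $F$ and $P$ are mutually inverse on dense subsets, hence everywhere. So $F$ is a homeomorphism.

### The estimate (3)

Suppose $K\le-f''/f$ on $M$, and now put $w(r)=\int_r^\infty ds/f$. The Wronskian $J_rf-Jf'$ vanishes at $r=0$ and is nondecreasing. So $J_r/J\ge f'/f$, and $w$ is superharmonic on $M\setminus\{o\}$ as in (7).

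Near $o$, both $w$ and $-\log|F|$ equal $\log(1/r)+O(1)$. Hence $w+\log|F|$ is superharmonic on the punctured disc and bounded near the puncture. It tends to $0$ at $\partial\mathbb D$, so it is nonnegative. This is the usual comparison of Green's functions, and it says that $w\ge y$ on the whole upper half-plane.

Lemma 3 now applies, with $\delta=w(r)$, to a lift of any segment $[r,r']\times\{\theta\}$. Letting $r'\to\infty$ gives (3). ∎

## 5. Proof of Theorem B

We glue two rotationally symmetric half-surfaces so that the seam is conformally an oscillating curve. Curves of $\sin(1/x)$ type are a familiar source of examples in conformal welding. We then smooth the metric and make its curvature negative without changing its rays.

We use two standard facts [LV, Chapters I and V]. A homeomorphism that is quasiconformal off a smooth curve is quasiconformal. A quasiconformal map between Jordan domains extends to a homeomorphism of their closures.

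### Step 1: gluing

Let $D=(-1,1)\times(-2,2)$, and let $\Gamma\subset D$ be the graph
$$y=\sin\frac{x^2}{1-x^2},\qquad|x|<1 .$$
Write $\Gamma(\tau)$ for its point with $x=\tanh\tau$. Let $D_+$ and $D_-$ be the parts of $D$ above and below $\Gamma$.

By Schwarz reflection, a Riemann map of $D_\pm$ extends analytically across $\Gamma$ and maps $\Gamma$ diffeomorphically onto an open arc of the circle. The complementary arc is nondegenerate, since it contains the image of the horizontal side of $D_\pm$. Hence there are conformal maps $G_\pm$ from $D_\pm$ onto the upper and lower unit half-discs that take $\Gamma$ onto $(-1,1)$ and $0$ to $0$.

These normalized maps are unique, so they commute with the symmetry $z\mapsto-\bar z$. Thus $\rho_\pm(\tau)=G_\pm(\Gamma(\tau))$ are odd increasing diffeomorphisms $\mathbb R\to(-1,1)$.

Let $(\tau,\theta)$ be polar coordinates on $\mathbb R^2$, and define
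$$\Psi(\tau,\theta)=G_\pm^{-1}\big(\rho_\pm(\tau)e^{i\theta}\big)\qquad\text{for }\pm\theta\in[0,\pi].$$
Both formulas give $\Gamma(\tau)$ at $\theta=0$ and $\Gamma(-\tau)$ at $\theta=\pm\pi$. So $\Psi:\mathbb R^2\to D$ is a homeomorphism. On each half-plane it is conformal for the metric $d\tau^2+(\rho_\pm/\rho_\pm')^2d\theta^2$.

Choose smooth positive functions $b_\pm$ on $(0,\infty)$ that equal $\tau$ near $0$ and equal $\rho_\pm/\rho'_\pm$ for $\tau\ge1$. Since $\rho_\pm/\rho_\pm'\sim\tau$ at $0$, the map $\Psi$ has bounded dilatation on each half-plane for the metric $g_\pm=d\tau^2+b_\pm^2d\theta^2$. Moreover,
$$\int_1^\infty\frac{d\tau}{b_\pm}=-\log\rho_\pm(1)<\infty. \tag{8}$$

### Step 2: smoothing

Let $(\psi_n)_{n\ge1}$ be a locally finite smooth partition of unity on $[0,\infty)$ with compact supports. Put $q_n=(b_-/b_+-1)\psi_n$. Choose smooth functions $\chi_n:[0,\pi]\to[0,1]$ that equal $1$ near $0$ and $\pi$, are supported within $1/n$ of these two points, and satisfy
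$$\sup_\tau\big(|q_n|+b_+|q_n'|\big)\int_0^\pi\chi_n\,d\theta\le2^{-n}.$$
Put $\chi=\sum\psi_n(\tau)\chi_n(\theta)$ and $q=\sum q_n(\tau)\chi_n(\theta)$. Then
$$\int_0^\pi\big(|q|+b_+|q_\tau|\big)\,d\theta\le1\qquad\text{for every }\tau. \tag{9}$$
Define
$$b=\begin{cases}(1-\chi)b_++\chi b_-=b_+(1+q),&0\le\theta\le\pi,\\ b_-,&-\pi\le\theta\le0.\end{cases}$$
The function $b$ is smooth, equals $\tau$ near the origin, and satisfies $b\ge\min(b_+,b_-)$. So $g_1=d\tau^2+b^2d\theta^2$ is a smooth complete metric on $\mathbb R^2$.

On the upper half-plane put
$$N(\tau,\theta)=\int_0^\theta(1+q(\tau,t))\,dt,\qquad\Theta=\frac{\pi N(\tau,\theta)}{N(\tau,\pi)} .$$
On the lower half-plane put $\Theta=\theta$. Since $1+q>0$, the map $(\tau,\theta)\mapsto(\tau,\Theta)$ is a homeomorphism of $\mathbb R^2$ that fixes the horizontal axis.

On the lower half-plane this map is an isometry from $g_1$ to $g_-$. On the upper half-plane its differential, in the polar orthonormal frames of $g_1$ and $g_+$, is
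$$\begin{pmatrix}1&0\\ b_+\Theta_\tau&\pi/N(\tau,\pi)\end{pmatrix}.$$
By (9), we have $\tfrac12\le\pi/N(\tau,\pi)\le2$ and $b_+|N_\tau|\le1$. The quotient rule then gives $b_+|\Theta_\tau|\le4$. So this differential has bounded dilatation.

Consequently $H(\tau,\theta)=\Psi(\tau,\Theta)$ is a quasiconformal homeomorphism $(\mathbb R^2,g_1)\to D$, and $H(\tau,0)=\Gamma(\tau)$.

### Step 3: making the curvature negative

Let $K_1$ be the curvature of $g_1$. Choose a smooth function $\kappa(\tau)$, constant near $0$, such that
$$\kappa>\max(0,\ K_1,\ -b_\tau/b)\quad\text{everywhere.}$$
Define $\lambda(\tau)$ by $\lambda(0)=0$ and $\lambda'=\sinh\big(2\int_0^\tau\kappa\big)$. Then $\lambda\ge0$, and $\lambda$ is smooth on $\mathbb R^2$ because it is even in $\tau$ near $0$. Since $2\cosh t\ge1+\sinh t$, we have $\lambda''\ge\kappa(1+\lambda')$.

The metric $g=e^{2\lambda}g_1$ is complete. Its curvature is $-4\kappa(0)$ at the origin, and elsewhere
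$$e^{2\lambda}K=K_1-\lambda''-\lambda'\frac{b_\tau}{b}<\kappa(1+\lambda')-\lambda''\le0 .$$
So $M=(\mathbb R^2,g)$ is a Cartan–Hadamard surface with $K<0$. Its geodesic polar coordinates are $r=\int_0^\tau e^\lambda$ and the same angle $\theta$, and $J=e^\lambda b$.

### Step 4: conclusion

Since $dr/J=d\tau/b$ and $1/b\le1/b_++1/b_-$, equation (8) gives $\int_1^\infty dr/\min_\theta J<\infty$. So Proposition 2 applies, and the DPI is solvable.

If a closed arc $A$ avoids $0$ and $\pi$, then $J$ is independent of $\theta\in A$ for large $r$. For such $r$, $f_A$ is a constant multiple of $J$, so $\int^\infty dr/f_A<\infty$.

The map $H\circ F^{-1}:\mathbb D\to D$ is quasiconformal, so it extends to a homeomorphism of the closures. As $\tau\to\infty$, the curve $H(\tau,0)=\Gamma(\tau)$ accumulates on the whole segment $\{1\}\times[-1,1]$. Hence $F(r,0)$ accumulates on a nondegenerate arc of $\partial\mathbb D$.

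By continuity, $P$ maps this entire arc to the single point $(\infty,0)$. Thus $P$ is not injective, and the Martin boundary is not $S_\infty$. Since the arc has positive length, $\theta_\infty=0$ with positive probability. ∎

## 6. Proof of Theorem C

We treat both equations together. Let $\Phi(s)=s^p/p$ for the $p$-Laplacian. For minimal graphs, let $\Phi(s)=\sqrt{1+s^2}-1$ and set $p=2$. The equation is
$$Q[u]=\operatorname{div}\Big(\Phi'(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)=0,$$
understood weakly. In both cases, for $s\ge0$ and $0\le t\le\frac12$,
$$\Phi(s)\le s^p,\qquad s\le(p\Phi(s))^{1/p}+\Phi(s),\qquad t\le(\Phi')^{-1}(t)\le2t^{1/(p-1)} . \tag{10}$$

We use the following standard facts. For the $p$-Laplacian see [HKM, T]. For minimal graphs see [S] and [CHH1, §2.4], noting that geodesic circles in $M$ are strictly convex.

- **Existence.** On a geodesic ball $B$, every smooth boundary function is attained by a solution in $C(\overline B)\cap C^1(B)$. This solution minimizes $\int_B\Phi(|\nabla u|)$ for its boundary values.
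- **Comparison.** On a bounded domain, a subsolution lies below a supersolution if both are continuous on the closure and the inequality holds on the boundary.
- **Compactness.** A uniformly bounded sequence of solutions has a subsequence converging locally uniformly to a solution.

First let $\varphi\in C^\infty(S_\infty)$. Choose a smooth function $\bar\varphi$ on $M$ that equals $\varphi(\theta)$ for $r\ge1$. For $r\ge1$ we have $|\nabla\bar\varphi|\le C/J$ and $J^{1-p}\le J^{-1/(p-1)}$. By (4) and (10),
$$\mathcal E:=\int_M\Phi(|\nabla\bar\varphi|)\,d\mathrm{area}<\infty .$$
Let $u_k$ be the solution on $\{r<k\}$ with boundary values $\varphi(\theta)$. Then $|u_k|\le\|\varphi\|_\infty$, and the energy of $u_k$ is at most $\mathcal E$. A subsequence converges locally uniformly to a solution $u$ on $M$. We show that $u$ has boundary values $\varphi$.

**Good rays.** For $1\le T<k$, we use (10), Hölder's inequality and $J\ge r$ to get
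$$\int_0^{2\pi}\!\!\int_T^k|\partial_ru_k|\,dr\,d\theta\le(p\mathcal E)^{1/p}\Big(\iint_{r>T}J^{-1/(p-1)}dr\,d\theta\Big)^{1-1/p}+\frac{\mathcal E}{T}=:e(T).$$
By (4), $e(T)\to0$ as $T\to\infty$.

Fix $\theta_0$, an arc $A$ for it as in $(T_p)$, and $\epsilon>0$. Choose $\beta\in(0,1)$ so that $[\theta_0-2\beta,\theta_0+2\beta]\subset A$ and $|\varphi-\varphi(\theta_0)|\le\epsilon$ on this interval. Then fix $T$ with $e(T)<\epsilon\beta$.

For each $k>T$ there are directions
$$\theta_k^-\in(\theta_0-2\beta,\theta_0-\beta),\qquad\theta_k^+\in(\theta_0+\beta,\theta_0+2\beta)$$
along which $\int_T^k|\partial_ru_k|\,dr\le\epsilon$. Hence
$$|u_k(r,\theta_k^\pm)-\varphi(\theta_0)|\le2\epsilon\qquad(T\le r\le k). \tag{11}$$

**A radial barrier.** Put $T'=T+4\|\varphi\|_\infty$ and
$$\psi(r)=\frac12\min\Big(1,\frac{f_A(T')}{f_A(r)}\Big),\qquad h(r)=\int_r^\infty(\Phi')^{-1}(\psi(s))\,ds .$$
By (10) and $(T_p)$, the function $h$ is finite and tends to $0$ at infinity. Since $f_A$ is increasing, $\psi=\frac12$ on $[T,T']$, and so $h(T)\ge2\|\varphi\|_\infty$.

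For $\theta\in A$, the product $J\psi$ is the minimum of two nondecreasing functions of $r$. Therefore
$$Q[h]=-J^{-1}\partial_r(J\psi)\le0$$
weakly in this sector. Thus $h$ is a supersolution there, and $-h$ is a subsolution.

**Boundary values.** Consider the domain $\{T<r<k,\ \theta_k^-<\theta<\theta_k^+\}$. On its boundary,
$$|u_k-\varphi(\theta_0)|\le2\epsilon+h(r).$$
On the two sides this follows from (11). On $r=k$ it follows from the choice of $\beta$, and on $r=T$ from $h(T)\ge2\|\varphi\|_\infty$.

By comparison, the inequality holds throughout the domain. The quantities $T$, $\beta$ and $h$ do not depend on $k$, so
$$|u(r,\theta)-\varphi(\theta_0)|\le2\epsilon+h(r)\qquad(r\ge T,\ |\theta-\theta_0|\le\beta).$$
Since $h(r)\to0$ and $\epsilon$ was arbitrary, $u\to\varphi(\theta_0)$ at $(\infty,\theta_0)$.

**Continuous data and uniqueness.** If $u$ and $\tilde u$ are solutions that are continuous on $\widehat M$, comparison on large balls gives
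$$\sup_{\widehat M}|u-\tilde u|\le\sup_{S_\infty}|u-\tilde u| .$$
This proves uniqueness. For continuous $\varphi$, take smooth $\varphi_j\to\varphi$ uniformly. By the same inequality, the corresponding solutions converge uniformly on $\widehat M$. By compactness, the limit is a solution. ∎

## 7. Proof of Corollary D

If the relevant integral converges, apply Lemma 1 together with Theorems A and C.

For the converses, we use the model itself, which belongs to $\mathcal C_f$. If $\int^\infty dr/f=\infty$, the model is not transient, so statement 2 fails.

Suppose that $p\ge2$ and $t(r)=\int_1^rf^{-1/(p-1)}ds\to\infty$. The compactly supported cutoffs $\eta_k=\min(1,(1-t/k)_+)$ increase to $1$ and satisfy
$$\int|\nabla\eta_k|^p=2\pi k^{1-p}\to0 .$$
If $u$ is bounded and $p$-harmonic, testing the equation with $\eta_k^pu$ gives
$$\int\eta_k^p|\nabla u|^p\le p^p\|u\|_\infty^p\int|\nabla\eta_k|^p\to0 .$$
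If $p=2$ and $u$ is a bounded solution of the minimal graph equation, testing with $\eta_k^2u$ gives
$$\int\frac{\eta_k^2|\nabla u|^2}{\sqrt{1+|\nabla u|^2}}\le4\|u\|_\infty^2\int|\nabla\eta_k|^2\to0 .$$
In both cases $u$ is constant, so the corresponding DPI is not solvable. ∎
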